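# Superexponentially many toric degenerations from the tropical flag variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the prime cones of the tropical flag variety $\operatorname{trop}(\mathcal F\ell_n)$ give at least $n^{(1/2-o(1))n^2}$ pairwise non-isomorphic normal toric degenerations of $\mathcal F\ell_n$. As a consequence, almost all degenerations from prime cones differ from those of the string polytopes, the FFLV polytope and the marked chain-order polytopes. We also bound the number of prime cones by $2^{(1/2+o(1))n^3}$.

## 1 Introduction

Let $\mathcal F\ell_n$ be the variety of complete flags in $\mathbb C^n$, and let $I_n$ be its ideal in the Plücker coordinates. The tropical variety $\operatorname{trop}(\mathcal F\ell_n)$ inherits a fan structure from the Gröbner fan of $I_n$. A maximal cone is *prime* if its initial ideal is prime. Such a cone degenerates $\mathcal F\ell_n$ to a toric variety. We write $T_n$ for the number of isomorphism classes of the normalizations of these toric varieties.

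Bossinger, Lamboglia, Mincheva and Mohammadi [BLMM] computed $T_4=4$ and $T_5=180$. They showed that at least $1$, respectively $168$, of these degenerations come neither from a string polytope nor from the FFLV polytope.

Several families of prime cones have since been found for arbitrary $n$. Bossinger [B] showed that string polytopes with the Minkowski property give prime cones. Clarke and Mohammadi [CM], and Clarke, Mohammadi and Zaffalon [CMZ], obtained prime cones from matching fields. Following work of Fujita [Fu], Makhlin [Ma] realized each of the $2^{n(n-1)/2}$ marked chain-order polytopes of the Gelfand–Tsetlin poset by a toric initial ideal of $I_n$. Each of these families has at most $2^{O(n^2)}$ members, even before isomorphic ones are identified, and we know of no larger family in the literature.

Our main result is that $T_n$ grows faster than any exponential function of $\dim\mathcal F\ell_n$. The degenerations are described explicitly in Theorem 4. Logarithms are to base $2$.

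**Theorem 1.** *The prime cones of $\operatorname{trop}(\mathcal F\ell_n)$ give at least $n^{(1/2-o(1))n^2}$ pairwise non-isomorphic normal toric degenerations. More precisely,*
$$\log T_n\ \ge\ \tfrac12 n^2\log n-O\big(n^2\sqrt{\log n}\big).$$

As in [BLMM], we compare with the polytopes for the weight $\rho$, the sum of the fundamental weights.

**Theorem 2.** *At most $2^{O(n^2)}$ of the $T_n$ isomorphism classes come from a string polytope, the FFLV polytope or a marked chain-order polytope. Hence at least $n^{(1/2-o(1))n^2}$ are new, and the proportion of new ones tends to $1$.*

**Theorem 3.** *The fan $\operatorname{trop}(\mathcal F\ell_n)$ has at most $(2^{n+1}n^3)^{\binom n2}$ prime cones. In particular, $\log T_n\le\frac12n^3+O(n^2\log n)$.*

These bounds do not match, and we do not determine the order of growth of $\log T_n$.

The construction starts from the Gelfand–Tsetlin degeneration, in which each Plücker coordinate is replaced by the diagonal term of a minor. We move these diagonals down by one row, one Plücker coordinate at a time. The order of the moves is governed by an arbitrary ordering of the boxes of a rectangle. If we stop partway, the resulting toric variety remembers much of this ordering.

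Each move is a piecewise linear shear. Such shears are the combinatorial mutations of [ACGK], and their use in passing from one toric degeneration to another follows [CHM, CMZ]. Diagonal terms of minors on intervals of rows were studied by Taylor [Ta]. In our construction the interval of rows depends on the set of columns.

In §2 we collect two criteria. We construct the prime cones in §3 and count isomorphism classes in §4. Theorem 2 is proved in §5 and Theorem 3 in §6.

## 2 Preliminary notions

Put $N=\binom n2$, $S=\mathbb C[p_J:\emptyset\ne J\subsetneq[n]]$ and $A=S/I_n$. These rings are graded by $\deg p_J=e_{|J|}\in\mathbb Z^{n-1}$. Initial forms consist of the terms of minimal weight. The linear span of a Gröbner cone is the space of weights for which its initial ideal is homogeneous. We refer to [MS] for tropical geometry.

Let $x=(x_{t,c})$ be an $(n-1)\times n$ matrix of variables, and let $\Lambda=\mathbb Z^{n-1}\times\mathbb Z^{(n-1)\times n}$. The first component of an element of $\Lambda$ is its *degree*. For a semigroup $\Gamma\subset\Lambda$, let $\Gamma_\lambda$ be the set of its elements of degree $\lambda$. We call $\Gamma$ *saturated* if $v\in\Lambda$ and $mv\in\Gamma$ for some $m\ge1$ imply $v\in\Gamma$. In that case $\mathbb C[\Gamma]$ is normal.

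The first lemma is the usual SAGBI criterion; compare [Stu, Chapter 11].

**Lemma 1.** *Let $f_J\in\mathbb C[x]$ be polynomials satisfying the equations in $I_n$. Let $W$ be a real matrix of weights such that $\operatorname{in}_W(f_J)=\pm x^{\alpha_J}$ for all $J$. Let $\Gamma$ be generated by the vectors $(e_{|J|},\alpha_J)$. Then $|\Gamma_\lambda|\le\dim A_\lambda$ for all $\lambda$. If equality always holds, then $w=(W\cdot\alpha_J)_J$ lies in the relative interior of a prime cone, and $S/\operatorname{in}_w(I_n)\cong\mathbb C[\Gamma]$.*

*Proof.* Let $\mathfrak p$ be the kernel of $p_J\mapsto z_{|J|}\operatorname{in}_W(f_J)$, where the $z_k$ are new variables of weight zero. Then $S/\mathfrak p\cong\mathbb C[\Gamma]$. For $g\in I_n$, the terms of lowest weight in the identity $g(z_{|J|}f_J)=0$ give $\operatorname{in}_w(g)\in\mathfrak p$. Thus $\operatorname{in}_w(I_n)\subset\mathfrak p$, which proves the inequality.

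If equality always holds, then $\operatorname{in}_w(I_n)=\mathfrak p$. This ideal is prime and contains no monomial. It is homogeneous for a space of weights of dimension $\dim\mathbb C[\Gamma]=\dim A$, so its cone is maximal. ∎

We use one classical example [MiS, Chapter 14]. Let $\Gamma^0$ be generated by the vectors $(e_k,E_{1,j_1}+\dots+E_{k,j_k})$ for $1\le k<n$ and $j_1<\dots<j_k$, where the $E_{t,c}$ are matrix units. Its elements record the shapes and row contents of semistandard tableaux. Therefore $|\Gamma^0_\lambda|=\dim A_\lambda$. Moreover, $\Gamma^0$ is cut out of $\Lambda$ by homogeneous linear equations and inequalities, so it is saturated.

**Lemma 2.** *Let $\Gamma\subset\Lambda$ be generated by a finite set $G$ of vectors with degrees in $\{e_1,\dots,e_{n-1}\}$. Let $a\in G$, let $u\in\Lambda$ have degree zero, and let $h:\Lambda\to\mathbb Z$ be linear with $h(a)=1$ and $h(u)=0$. Assume that for every $b\in G\setminus\{a\}$:*

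1. *$h(b)\le0$;*
2. *if $h(b)<0$, then $a+b$ is a sum of two elements of $G\setminus\{a\}$.*

*Let $\Gamma'$ be obtained by replacing the generator $a$ with $a+u$. Then $|\Gamma_\lambda|\le|\Gamma'_\lambda|$ for all $\lambda$. If equality always holds and $\Gamma$ is saturated, then $\Gamma'$ is saturated.*

*Proof.* Since $h(u)=0$, the map $\varphi(v)=v+\max(0,h(v))\,u$ is a degree-preserving bijection of $\Lambda$. Write $v\in\Gamma$ as a sum of generators, using the least possible number $m$ of copies of $a$. If $m=0$, then $h(v)\le0$ and $\varphi(v)=v\in\Gamma'$. If $m>0$, then $h$ vanishes on all the other summands by (1) and (2). Hence $h(v)=m$ and $\varphi(v)=v+mu\in\Gamma'$.

So $\varphi(\Gamma)\subset\Gamma'$, and the two sets coincide if the cardinalities agree. The last assertion follows because $\varphi$ commutes with multiplication by positive integers. ∎

## 3 Prime cones and toric degenerations

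The *diagram* of a set $J=\{j_1<\dots<j_k\}\subset[n]$ is
$$D(J)=\{(t,d):1\le d\le j_t-t\}\subset[k]\times[n-k].$$
We say that the box $(t,d)$ lies in row $t$ and column $d$.

**Definition 1.** Choose any total order on the boxes of $[k]\times[n-k]$. The associated *lexicographic order* on $k$-subsets is defined by letting $J\succ K$ if the largest box of the symmetric difference $D(J)\triangle D(K)$ belongs to $D(J)$.

This is a total order, and $D(J)\supsetneq D(K)$ implies $J\succ K$.

Fix integers $s\ge1$ and $q\ge2$ with $sq\le n-2$.

**Definition 2.** Let $r\in[s]$. A family $\mathcal R_r$ of $rq$-subsets of $[n]$ is *admissible* if the following hold.

- Whether $J\in\mathcal R_r$ depends only on the $q-1$ largest elements of $J$.
- The family $\mathcal R_r$ is upward closed for a lexicographic order in which the boxes of the last $q-1$ rows are larger than all other boxes.

Let $\mathcal R=(\mathcal R_1,\dots,\mathcal R_s)$ be a tuple of admissible families. The *shift* of $J=\{j_1<\dots<j_k\}$ is
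$$\sigma(J)=\#\{r\in[s]:\ |J|<rq\ \text{ or }\ J\in\mathcal R_r\}.$$
We put
$$a(J)=\Big(e_k,\ \sum_{t=1}^kE_{\sigma(J)+t,\,j_t}\Big)\in\Lambda.\tag{1}$$
Thus $J$ *occupies* the matrix rows $\sigma(J)+1,\dots,\sigma(J)+k$, with its *entries* in increasing order. Let $\Gamma_{\mathcal R}$ be the semigroup generated by all $a(J)$.

**Example.** Take $n=5$, $s=1$, $q=3$ and $\mathcal R_1=\{145,245,345\}$. This family is admissible, for an order whose largest box is $(2,2)$. The monomials attached to $24$, $135$, $145$ and $1235$ are
$$x_{2,2}x_{3,4},\qquad x_{1,1}x_{2,3}x_{3,5},\qquad x_{2,1}x_{3,4}x_{4,5},\qquad x_{1,1}x_{2,2}x_{3,3}x_{4,5}.$$

**Theorem 4.** *For every admissible tuple $\mathcal R$ there is a prime cone $C$ of $\operatorname{trop}(\mathcal F\ell_n)$ with $S/\operatorname{in}_C(I_n)\cong\mathbb C[\Gamma_{\mathcal R}]$. This ring is normal.*

*Proof.* **Step 1: the vectors (1) come from initial terms.** Let $\xi_1,\dots,\xi_{n-1}$ be the rows of $x$. If $k\notin\{q,2q,\dots,sq\}$, all $k$-subsets have the same shift $\sigma$, and we set $V_k=\langle\xi_{\sigma+1},\dots,\xi_{\sigma+k}\rangle$. If $k=rq$ with $r\in[s]$, put $\sigma=s-r$ and
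$$V_k=\langle\xi_{\sigma+1}+\xi_{\sigma+k+1},\ \xi_{\sigma+2},\dots,\xi_{\sigma+k}\rangle.$$
In the second case $V_{k-1}=\langle\xi_{\sigma+2},\dots,\xi_{\sigma+k}\rangle$ and $V_{k+1}=\langle\xi_{\sigma+1},\dots,\xi_{\sigma+k+1}\rangle$. So the $V_k$ form a flag, and its Plücker coordinates $f_J$ satisfy $I_n$. In the first case $f_J$ is a minor of $x$ on the columns $J$. In the second case it is a signed sum of the two such minors with shifts $\sigma$ and $\sigma+1$.

For numbers $\gamma_{t,c}>0$ and $\eta_t\in\mathbb R$, define $W$ by
$$W_{n-1,c}=0,\qquad W_{t,c}-W_{t+1,c}=\eta_t+\sum_{c'<c}\gamma_{t,c'}.$$
Then $W_{t,c}+W_{t',c'}<W_{t,c'}+W_{t',c}$ whenever $t<t'$ and $c<c'$. Hence the initial form of every minor is its diagonal term.

For $|J|=rq$, the weight of the diagonal with shift $s-r$ minus the weight of the diagonal with shift $s-r+1$ equals
$$\kappa_r+\theta_r(J),\qquad\text{where}\quad\theta_r(J)=\sum_{(t,d)\in D(J)}\gamma_{s-r+t,\ t+d-1}\tag{2}$$
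and $\kappa_r$ does not depend on $J$. In (2), the last $q-1$ rows of the diagram use the rows
$$s+(r-1)(q-1)+1,\ \dots,\ s+r(q-1)$$
of $\gamma$. For different $r$ these intervals are disjoint.

We can therefore choose the $\gamma_{t,c}$ to be distinct powers of $2$ with two properties. First, those in the $r$-th interval exceed all those in earlier rows. Second, those attached to the boxes of the last $q-1$ rows are ordered as these boxes are for $\mathcal R_r$. If $J\in\mathcal R_r$ and $K\notin\mathcal R_r$, then $J\succ K$, and their diagrams differ in the last $q-1$ rows. Consequently $\theta_r(J)>\theta_r(K)$.

The constant $\kappa_r$ involves $\eta_{s-r+1}$ with coefficient $1$ and involves no $\eta_t$ with $t\le s-r$. Set $\eta_t=0$ for $t>s$, and choose $\eta_s,\dots,\eta_1$ in turn so that $\kappa_r+\theta_r$ is positive on $\mathcal R_r$ and negative off $\mathcal R_r$. Then $\operatorname{in}_W(f_J)$ is, up to sign, the monomial prescribed by (1). Lemma 1 gives
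$$|(\Gamma_{\mathcal R})_\lambda|\le\dim A_\lambda.\tag{3}$$

**Step 2: a sequence of moves from $\Gamma^0$ to $\Gamma_{\mathcal R}$.** Start with all shifts equal to zero. A *move* raises the shift of one set by $1$. We perform rounds $r=s,s-1,\dots,1$. In round $r$ we treat the sizes $k=1,\dots,rq$ in turn.

- For $k<rq$ we move all $k$-subsets, in decreasing order for some lexicographic order.
- For $k=rq$ we move the members of $\mathcal R_r$, in decreasing order for the lexicographic order of Definition 2.

At the end each $J$ has shift $\sigma(J)$.

Consider the move of $K=\{b_1<\dots<b_k\}$ in round $r$. In Steps 2 and 3, $a(J)$ denotes the vector (1) for the shifts just before this move. Subtract $s-r$ from all shifts and matrix row numbers. Then the following hold.

- **(a)** Every set of size less than $k$ has shift $1$, so it occupies rows among $2,\dots,k$.
- **(b)** A $k$-subset $J$ has shift $1$ if $J\succ K$ and shift $0$ if $J\preceq K$.
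- **(c)** Every set of size greater than $k$ occupies all of the rows $1,\dots,k+1$. Changing its entries in rows $1,\dots,k$, while keeping all entries increasing, gives a set with the same shift.

Only (c) needs an argument. If $r=s$ or $k<|J|<(r+1)q$, then all sets of size $|J|$ have shift $0$. Otherwise let $r'\in[s]$ be maximal with $r'q\le|J|$, so that $r'>r$. The shift of $J$ lies between $r-r'$ and $0$. Its last row is therefore at least
$$r-r'+r'q=rq+(r'-r)(q-1)\ge k+q-1.$$
So its $q-1$ largest entries lie in rows beyond $k$. These entries and $|J|$ determine the shift, which proves (c).

**Step 3: every move satisfies Lemma 2.** Put $b_0=0$ and $b_{k+1}=n+1$. Call a matrix position $(t,c)$ a *gap* if $1\le t\le k+1$ and $b_{t-1}<c<b_t$. Define
$$h(\lambda,\alpha)=\lambda_k+\dots+\lambda_{n-1}-\sum_{(t,c)\text{ a gap}}\alpha_{t,c},\qquad u=\sum_{t=1}^k(E_{t+1,b_t}-E_{t,b_t}).$$
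The move replaces $a(K)$ by $a(K)+u$. Neither $(t,b_t)$ nor $(t+1,b_t)$ is a gap, so $h(a(K))=1$ and $h(u)=0$.

Let $J\ne K$, and write $c_t$ for its entry in row $t$.

*Condition (1).* This is clear for $|J|<k$. For $|J|\ge k$ we must find an entry of $J$ in a gap.

If $|J|>k$, or if $|J|=k$ and $J\prec K$, then $c_t<b_t$ for some $t\ge1$. For the least such $t$ we have $c_t>b_{t-1}$, so $(t,c_t)$ is a gap.

If $|J|=k$ and $J\succ K$, then $J$ occupies rows $2,\dots,k+1$, and $c_t>b_{t-1}$ for some $t$. For the greatest such $t$ we have $c_t<b_t$, so again $(t,c_t)$ is a gap.

*Condition (2).* Suppose that $h(a(J))<0$. Then $J$ has at least one entry in a gap, and at least two if $|J|\ge k$.

To an entry $(t,c_t)$ in a gap we attach a *block* of rows $t,\dots,t'$. Here $t'\ge t$ is minimal such that either $J$ does not occupy row $t'+1$, or $c_{t'+1}>b_{t'}$. We only use blocks with $t'\le k$. A block ends before the next entry in a gap, so different blocks are disjoint. On a block we have $c_v<b_v$, because $c_t<b_t$ and $c_v\le b_{v-1}$ for $t<v\le t'$.

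Exchange the entries of $K$ and $J$ in the rows of a block. Both sequences remain strictly increasing, since
$$b_{t-1}<c_t,\qquad c_{t'}<b_{t'+1},\qquad c_{t-1}<b_t,\qquad b_{t'}<c_{t'+1}$$
whenever these entries exist. We obtain sets $K'$ and $J'$ with $D(K')\subsetneq D(K)$ and $D(J')\supsetneq D(J)$. In particular $K'\prec K$, so $K'$ has shift $0$.

It suffices to choose the block so that $J'\ne K$ and $J'$ has the same shift as $J$. Then $a(K)+a(J)=a(K')+a(J')$, as required. There are four cases.

- *$|J|<k$.* Take any block and apply (a).
- *$|J|>k$.* Take the block of the first entry in a gap. It ends before the second such entry, hence at a row $t'\le k$. Apply (c).
- *$|J|=k$ and $J\succ K$.* Again take the first block, which ends at a row $t'\le k$. Then $J'\succ J\succ K$, so $J'$ has shift $1$.
- *$|J|=k$ and $J\prec K$.* There are at least two blocks, and they lie in rows $1,\dots,k$. The largest box of $D(J)\triangle D(K)$ belongs to $D(K)$. Take a block that avoids the row of this box. Then $D(J')\triangle D(K)$ is a subset of $D(J)\triangle D(K)$ that still contains this box. Hence $J'\prec K$, and $J'$ has shift $0$.

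**Step 4: conclusion.** By Lemma 2, no move decreases the number of elements of degree $\lambda$. This number starts at $\dim A_\lambda$, and by (3) it ends at most at $\dim A_\lambda$. So it is constant. Lemma 1 now gives the prime cone. Applying Lemma 2 to each move shows that $\Gamma_{\mathcal R}$ is saturated. ∎

## 4 Non-isomorphic toric degenerations

Let $X_{\mathcal R}$ be the special fiber of the degeneration in Theorem 4. It is a normal toric variety in a product of $n-1$ projective spaces. Let $\mathcal L_k$ be the pullback of $\mathcal O(1)$ from the $k$-th factor. Its polytope is
$$P_k=\operatorname{conv}\{a(J):|J|=k\}.$$
The $a(J)$ are $0/1$-vectors, so they are exactly the vertices of $P_k$.

**Lemma 3.** *Every isomorphism of varieties $X_{\mathcal R}\cong X_{\mathcal R'}$ permutes the classes $\mathcal L_1,\dots,\mathcal L_{n-1}$.*

*Proof.* Over a small disc, the total space of the degeneration retracts onto $X_{\mathcal R}$. This gives a ring homomorphism $H^*(X_{\mathcal R},\mathbb Z)\to H^*(\mathcal F\ell_n,\mathbb Z)$. It preserves intersection numbers, since the special fiber is reduced and irreducible.

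If a Cartier divisor $D$ maps to zero, then $D\cdot H^{N-1}=D^2\cdot H^{N-2}=0$ for ample $H$. By the Hodge index theorem [Kl, Theorem 9.6.3], $D$ is numerically trivial. On a projective toric variety this forces $D$ to be linearly trivial. Thus $\operatorname{Pic}(X_{\mathcal R})$ embeds in $H^2(\mathcal F\ell_n,\mathbb Z)$. The $\mathcal L_k$ map to the fundamental weights, so they form a basis of $\operatorname{Pic}(X_{\mathcal R})$.

Each $\mathcal L_k$ is nef. If $\bigotimes\mathcal L_k^{\otimes m_k}$ is ample, then it is ample on nearby fibers, so all $m_k>0$. Hence the $\mathcal L_k$ are the primitive generators of the extremal rays of the nef cone. ∎

**Lemma 4.** *If $k\notin\{q,\dots,sq\}$, then $P_k$ does not depend on $\mathcal R$ and has at most $2^{n(2n+2)}$ affine automorphisms.*

*Proof.* All $k$-subsets have the same shift, which does not depend on $\mathcal R$. Taking partial sums along rows identifies $P_k$ with the convex hull of the indicator vectors of the diagrams. This is the order polytope of a rectangle. By [St], it has one facet missing only the empty diagram, one missing only the full diagram, and one for each pair of adjacent boxes. A facet of the last kind misses the diagrams containing exactly one of its two boxes.

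Consider the diagrams of the forms $\{t\ge i\}$, $\{d\le i\}$ and $\{d-t\le i\}$. There are at most $2n+2$ of them, and distinct facets miss distinct subsets of them. An automorphism fixing these vertices therefore fixes every facet, and so is the identity. Since $P_k$ has at most $2^n$ vertices, the bound follows. ∎

**Proposition 1.** *For fixed $s$ and $q$, at most $2^{O(sn^2)}$ admissible tuples give the same variety $X_{\mathcal R}$ up to isomorphism. The implied constant is absolute.*

*Proof.* By Lemma 3, at the cost of a factor $(n-1)!$ we may consider only isomorphisms that preserve each $\mathcal L_k$. Fix $\mathcal R$, and suppose that $X_{\mathcal R'}$ is isomorphic to $X_{\mathcal R}$ in this way.

The automorphisms preserving all $\mathcal L_k$ form a linear algebraic group, in which the dense torus is a maximal torus. Maximal tori are conjugate, so we may assume that the isomorphism is toric. Let $U_k$ be the linear space parallel to $P_k$. We obtain an injective linear map $\Phi$ on $\sum_kU_k$ which, for every $k$, is the linear part of an affine isomorphism $P_k\to P_k'$.

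Let $k=rq$. The polytopes $P_{k\pm1}$ are the same for $\mathcal R$ and $\mathcal R'$. By Lemma 4 there are at most $2^{2n(2n+2)}$ possibilities for $\Phi$ on $U_{k-1}+U_{k+1}$.

For any set $Y$ of indices, comparing Hilbert functions in the degrees supported on $Y$ shows that $\dim\sum_{j\in Y}U_j$ is the dimension of the partial flag variety of type $Y$. Hence $U_{k-1}+U_{k+1}$ has codimension one in $U_{k-1}+U_k+U_{k+1}$.

Fix two vertices of $P_k$ whose difference is not in $U_{k-1}+U_{k+1}$. The map $P_k\to P'_k$ is determined by their images and by $\Phi$ on $U_{k-1}+U_{k+1}$. Each image is given by a $k$-subset and one of two shifts, so it has at most $2^{n+1}$ possible values. Thus there are $2^{O(n^2)}$ possibilities for $P_k'$, and $P_k'$ determines $\mathcal R'_r$. Multiplying over $r\in[s]$ proves the claim. ∎

**Proposition 2.** *Let $r\in[s]$ and $1\le e<\min(q-1,\,n-rq)$. The number of admissible families $\mathcal R_r$ is at least*
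$$(e^2/n)^{(q-1-e)(n-rq-e)}.$$

*Proof.* Put $k=rq$. Let $K$ be the $k$-subset whose diagram consists of the first $e$ columns of the last $q-1$ rows. For any order of the boxes as in Definition 2, the family $\{J:J\succeq K\}$ is admissible. Indeed, if $D(J)$ and $D(K)$ differ in the last $q-1$ rows, then those rows decide the comparison. Otherwise $D(J)\supset D(K)$, so $J\succeq K$.

The first $e$ nonempty rows of $D(K)$ form a square. Number its boxes $\beta_1,\dots,\beta_{e^2}$ by increasing row, and within a row by decreasing column. Let $B$ be the rectangle formed by the last $q-1-e$ rows and the columns $e+1,\dots,n-k$. Order $B$ partially by letting $(t,d)\le(t',d')$ if $t\ge t'$ and $d\le d'$. For $1\le i\le e^2$ and $y\in B$, the set
$$\big(D(K)\setminus\{\beta_1,\dots,\beta_i\}\big)\cup\{y'\in B:y'\le y\}$$
has weakly increasing row lengths. It is therefore the diagram of a $k$-subset $J(i,y)$.

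Let $\pi:B\to\{0,1,\dots,e^2\}$ be order preserving. Give $\beta_i$ the value $i$, and give $y\in B$ the value $\pi(y)+\frac12$. Order these boxes by value, break ties arbitrarily, and extend to an order of all boxes as in Definition 2. Then
$$J(i,y)\succ K\iff\pi(y)\ge i.$$
So the family $\{J:J\succeq K\}$ determines $\pi$. By MacMahon's formula for plane partitions in a box, the number of maps $\pi$ is
$$\prod_{i=1}^{q-1-e}\ \prod_{j=1}^{n-k-e}\frac{e^2+i+j-1}{i+j-1}.$$
Every factor is at least $e^2/n$. ∎

*Proof of Theorem 1.* For large $n$, take
$$s=\lceil\sqrt{\log n}\,\rceil,\qquad q=\lfloor n/(s+1)\rfloor,\qquad e=\lfloor n/s^2\rfloor.$$
Then $\log(e^2/n)=\log n-O(\log s)$, and
$$\sum_{r=1}^s(q-1-e)(n-rq-e)=\tfrac12n^2-O(n^2/s).$$
The families $\mathcal R_r$ can be chosen independently. By Proposition 2, the logarithm of the number of admissible tuples is at least $\frac12n^2\log n-O(n^2\sqrt{\log n})$.

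By Theorem 4, each tuple gives a prime cone with normal special fiber. By Proposition 1, passing to isomorphism classes lowers the logarithm by at most $O(sn^2)=O(n^2\sqrt{\log n})$. ∎

## 5 Comparison with string polytopes and the FFLV polytope

There is one string polytope $Q_{\underline w_0}(\rho)$ for each reduced expression $\underline w_0$ of the longest permutation. Theorem 1 lets us compare these polytopes with the prime cones by counting.

*Proof of Theorem 2.* Reduced expressions related by commutations give unimodularly equivalent string polytopes [CKLP, §3]. Commutation classes correspond to simple arrangements of $n$ pseudolines, and there are $2^{O(n^2)}$ of these [Kn, §9]. There are at most $2^N$ marked chain-order polytopes for $\rho$, and the FFLV polytope is one of them [Ma]. Together these polytopes give at most $2^{O(n^2)}$ toric varieties. Theorem 1 gives the remaining assertions. ∎

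## 6 An upper bound for the number of prime cones

We show that a prime cone is determined by its linear span, and then count the spans. The count adapts the method of Jelonek and Kurdyka [JK] for bounding asymptotic critical values.

**Lemma 5.** *Two prime cones $C$ and $C'$ with the same linear span are equal.*

*Proof.* The common span defines a grading of $S$ of rank $\dim A$. The ring $S/\operatorname{in}_C(I_n)$ is a graded domain of that dimension, and no monomial vanishes in it. A ratio of two of its elements of the same degree is therefore algebraic over $\mathbb C$, hence constant. So each nonzero graded piece is spanned by any monomial of its degree.

Choose one monomial $m_\delta$ in each degree $\delta$. These monomials form a basis of $S/\operatorname{in}_C(I_n)$, and hence of $A$. For any other monomial $m$ of degree $\delta$, there is a unique element $m-\sum_{\delta'}c_{\delta'}m_{\delta'}$ of $I_n$. The homogeneous components of its initial form lie in $\operatorname{in}_C(I_n)$, so none of them is a single term. The initial form is therefore $m-c_\delta m_\delta$.

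These binomials span $\operatorname{in}_C(I_n)$. The same argument for $C'$ gives the same binomials. ∎

**Proposition 3.** *The maximal cones of $\operatorname{trop}(\mathcal F\ell_n)$ have at most $(2^{n+1}n^3)^N$ distinct linear spans.*

*Proof.* Work on the big cell, with coordinates $y_1,\dots,y_N$. There $p_{[k]}=1$ for all $k$, and each $p_J$ is a polynomial of degree at most $n$. Normalize weights by $w_{[k]}=0$. Each span $L$ is then a rational subspace of dimension $N$.

Choose an integer matrix $Q$ with $N$ rows that is injective on every such $L$, and put $g_i=\prod_Jp_J^{Q_{iJ}}$. For a given $L$, choose a point $w$ in a maximal cone with span $L$ such that the coordinates of $Qw$ are linearly independent over $\mathbb Q$.

By the fundamental theorem of tropical geometry [MS, §3.2], $w$ is the valuation of a point of the big cell over a valued extension of $\mathbb C$. The $g_i$ have rationally independent valuations at this point, so they are algebraically independent there. The point is therefore generic. We obtain a valuation $v$ of $\mathbb C(y)$ with $v(p_J)=w_J$, and $\mathbb C(y)$ is finite over $\mathbb C(g)$. Let $\partial_i$ be the unique extension of the derivation $g_i\,\partial/\partial g_i$ to $\mathbb C(y)$. It does not depend on $L$.

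Order $\mathbb Q^N$ by pairing with $Qw$. The field of Hahn series in the $g_i$ with exponents in $\mathbb Q^N$ is algebraically closed. So $\mathbb C(y)$ embeds in it over $\mathbb C(g)$, compatibly with $v$. By uniqueness of extension, $\partial_i$ acts term by term. If $(M_{iJ})_i$ is the leading exponent of $p_J$, it follows that
$$v\big(\partial_ip_J/p_J-M_{iJ}\big)>0,\qquad v\big(\partial_l(\partial_ip_J/p_J)\big)>0\quad\text{for all }l.\tag{4}$$
We have $w=M^{T}Qw$, so every rational linear form vanishing on $w$ vanishes on the rows of $M$. Also $QM^T$ is the identity. Hence the row space of $M$ is $L$, and distinct spans give distinct matrices $M$.

Choose $c_{iJ}\in\mathbb C$ so that the numbers $c_L=\sum c_{iJ}M_{iJ}$ are distinct, and put $F=\sum c_{iJ}\,\partial_ip_J/p_J$. Let $Z\subset\mathbb A^{N+1}$ be the closure of the image of the rational map
$$\Psi=(F,\partial_1F,\dots,\partial_NF).$$
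By (4), $Z$ contains each point $(c_L,0,\dots,0)$. All these points lie on the line $\ell=\mathbb A^1\times\{0\}$.

We claim that $\ell\not\subset Z$. We cannot have $Z=\ell$, since the vanishing of all $\partial_iF$ makes $F$ constant. Suppose that $\ell\subsetneq Z$. After resolving $\Psi$ and blowing up, we find a prime divisor $E$ on a smooth projective model that dominates $\ell$. Then $F$ is nonconstant on $E$, and all $\partial_iF$ vanish on $E$.

Choose a vector field $\vartheta$, regular at the generic point of $E$ and tangent to $E$, with $\vartheta F|_E\ne0$. Each $\vartheta g_i/g_i$ is regular at that point. Hence $\vartheta F=\sum_i(\partial_iF)\,\vartheta g_i/g_i$ vanishes on $E$. This contradiction proves the claim. By Bézout's theorem, the number of spans is at most $\deg Z$.

It remains to bound $\deg Z$. The polynomial $\Pi=\prod_Jp_J$ has degree at most $\nu=n2^n$. The matrix $\Pi\cdot(\partial\log g_i/\partial y_l)$ has polynomial entries of degree at most $\nu$. Let $G$ be its determinant. By Cramer's rule, each $G\partial_i$ is a polynomial vector field with coefficients of degree at most $N\nu$.

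Thus $G\Pi F$ is a polynomial of degree at most $(N+1)\nu$. Multiplying $1,F,\partial_1F,\dots,\partial_NF$ by $G^3\Pi^2$ gives polynomials of degree at most $(3N+2)\nu\le2^{n+1}n^3$. Therefore $\deg Z\le(2^{n+1}n^3)^N$. ∎

*Proof of Theorem 3.* Combine Lemma 5 and Proposition 3. ∎
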